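\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\p{\partial}
\def\J{\mathscr J}
\def\PT{\mathbf P}
\def\ee{\mathbf e}
\def\uu{\mathbf u}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\title[Detection of connections by pump and probe waves]
{Detection of Hermitian connections by pump and probe waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Lassas, Oksanen and Paternain that
local measurements for the equation $\Box_A\phi+\kappa|\phi|^2\phi=f$ in
$\R^{1+3}$ determine the Hermitian connection $A$, up to gauge, in the whole
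causal diamond. Two parallel waves, summed over polarizations, act in the high
frequency limit as a scalar potential that does not depend on $A$. Reflecting a
third wave off this potential gives the broken non-abelian light ray transform.
The analysis needs only the linear energy estimate, the Sobolev and Rellich
embeddings, and the Riemann--Lebesgue lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An observer confined to a small region of space sends out waves and records what
comes back. How much of the surrounding gauge field can be found in this way?
Chen, Lassas, Oksanen and Paternain \cite{CLOP} studied this question for a cubic
wave equation modelled on the Higgs part of the Yang--Mills--Higgs system. They
proved that the observer finds everything that causality and gauge invariance
allow. Their argument computes the principal symbol of a singular wave created by
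a non-linear interaction. The purpose of this paper is to give an elementary
proof of the same theorem.

\subsection{Formulation of the inverse problem}

Write $x=(t,x')=(x^0,\dots,x^3)$ for the points of $\R^{1+3}$, and let
$\J^+(S)$ and $\J^-(S)$ be the causal future and past of a set $S$. A Hermitian
connection on $\R^{1+3}\times\C^n$ is a smooth one-form $A=\sum_jA_j\,dx^j$ whose
coefficients are skew-Hermitian matrices. Its wave operator is
\[
\Box_A=\nabla_0^2-\nabla_1^2-\nabla_2^2-\nabla_3^2,
\qquad \nabla_j=\p_{x^j}+A_j .
\]
Fix $\epsilon_0>0$. The measurement region and its causal diamond are
\[
\mho=(0,1)\times\{|x'|<\epsilon_0\},\qquad \D=\J^+(\mho)\cap\J^-(\mho).
\]
Let $\kappa\in\R$. For $f$ in a small neighbourhood of zero in
$C_0^4(\mho;\C^n)$, the problem
\begin{equation}\label{nonlin}
\Box_A\phi+\kappa|\phi|^2\phi=f\quad\text{in }(-1,2)\times\R^3,
\qquad \phi|_{t<0}=0,
\end{equation}
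has a unique solution by the standard local theory, see e.g.\ \cite{HKM}. It has
finite energy and vanishes outside $\J^+(\mho)$. The source-to-solution map is
$L_Af=\phi|_\mho$.

\begin{theorem}[{\cite[Theorem 1]{CLOP}}]\label{main}
Let $\kappa\ne0$, and let $A$ and $B$ be Hermitian connections with $L_A=L_B$.
Then there is $\uu\in C^\infty(\D;U(n))$ such that $\uu|_\mho=\id$ and
\[
B=\uu^{-1}d\uu+\uu^{-1}A\uu\quad\text{in }\D .
\]
\end{theorem}

\subsection{Comparison with previous literature}

The use of multiple linearization in problems of this type is due to Kurylev,
Lassas and Uhlmann \cite{KLU}. We know two proofs of Theorem \ref{main}: the
original one, and that of Oksanen and Zhang \cite{OZ}, which covers globally
hyperbolic manifolds. Both use paired Lagrangian distributions and their symbols.
In \cite{CLOP}, three waves with distinct lightlike directions collide at a
point. The directions are arranged so that their span contains a fourth lightlike
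direction, which leads back to $\mho$, and at the end the three are made to merge.

The closest work in technique is that of Feizmohammadi and Oksanen \cite{FO}, who
recover a scalar potential using geometric optics in place of microlocal analysis.
Like them, we start from an integral identity with one backward and three forward
waves, and we insert modulated plane waves in it. Their argument, adapted to
connections, would still need the four resonant directions, the merging limit,
and remainder estimates strong enough to multiply four oscillating waves.

We avoid all three by using the waves two at a time. The first two, the
\emph{pump}, have the same lightlike direction $\zeta$ and the same frequency. In
the cubic term one of them is conjugated, so their phases cancel. Parallel
transport is unitary, so after a sum over polarizations the connection cancels as
well. What is left is a known scalar potential supported in a tube. We may
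modulate it by $e^{-i\omega\cdot x}$ for any $\omega$ orthogonal to $\zeta$. The
other two waves, the \emph{probe}, run in from $\mho$ in a direction $\xi$ and
backwards from $\mho$ in a direction $\eta$. The potential couples them when
$\omega=\alpha\xi-\beta\eta$. The resonance condition is thus reduced to one
linear equation for two numbers $\alpha$ and $\beta$, and the directions need not
be adjusted. Moreover, only two waves oscillate in each limit. It is therefore
enough to take a single amplitude, with a remainder that tends to zero in $L^2$,
and this follows from compactness.

We have not found this reduction in the literature, but several of its
ingredients are familiar. Gratings written by a pump and read by a probe are
standard in non-linear optics. S\'a Barreto and Stefanov \cite{SS} use the fact
that the intensity of a high frequency wave acts as a potential, in order to
recover a non-linearity from transmission data. Geometric optics with remainders
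small in $L^2$ is classical for linear inverse problems, see \cite{RS}. The
broken light ray transform and the formula for the gauge in Section
\ref{sec_gauge} are due to \cite{CLOP}. For that step we claim no new idea, and
we include a short complete proof. Another inversion of the transform, with a
stability estimate, was given by St-Amant \cite{SA}.

\subsection{Outline of the paper}

Section \ref{sec_prelim} derives the integral identity and constructs the plane
waves. Section \ref{sec_interaction} contains the pump and probe argument, and
Section \ref{sec_gauge} constructs the gauge. No result of \cite{CLOP} is used.

\section{Preliminaries}\label{sec_prelim}

From now on $A$, $B$ and $\kappa$ are as in Theorem \ref{main}. A star denotes
the conjugate transpose of a vector or a matrix. We write
\[
\xi\cdot x=\xi^0x^0-\xi^1x^1-\xi^2x^2-\xi^3x^3,
\qquad \ee_\xi(x)=e^{i\xi\cdot x},
\]
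and call $\xi$ lightlike if $\xi\neq0$ and $\xi\cdot\xi=0$. We also write
$\p_\xi=\sum_j\xi^j\p_{x^j}$ and $A(\xi)=\sum_j\xi^jA_j$.

\subsection{Direct problem}

The cylinder $Q=(0,1)\times\{|x'|<\epsilon_0+1\}$ contains all points of
$\J^\pm(\mho)$ with $0<t<1$. We use the basic existence theorem for linear wave
equations, see e.g.\ \cite{BW}. Let $F\in L^2(Q;\C^n)$ be extended by zero. Then
the equation $\Box_Av=F$ on $[0,1]\times\R^3$, with zero Cauchy data at $t=0$,
has a unique compactly supported solution in
$C([0,1];H^1(\R^3))\cap C^1([0,1];L^2(\R^3))$. The solution is supported in
$\J^+(\supp F)$, it is smooth if $F\in C_0^\infty(Q)$, and
\[
\sup_{0\le t\le1}\big(\|v(t)\|_{H^1(\R^3)}+\|\p_tv(t)\|_{L^2(\R^3)}\big)
\le C\|F\|_{L^2(Q)} .
\]
We set $G_A^+F=v|_Q$. The operator $G_A^-$ is defined in the same way, with zero
Cauchy data at $t=1$. On matrices these operators act column by column. They have
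the following properties.
\begin{itemize}
\item[(a)] $G_A^\pm:L^2(Q)\to L^6(Q)$ is bounded, as $H^1(\R^3)\subset L^6(\R^3)$.
\item[(b)] $G_A^\pm:L^2(Q)\to L^2(Q)$ is compact, as $H^1(Q)\subset L^2(Q)$ is.
\item[(c)] $G_A^-$ is the adjoint of $G_A^+$ on $L^2(Q)$, by integration by parts
and $A_j^*=-A_j$.
\end{itemize}

\subsection{Linearization}

Given $f,h\in C_0^\infty(\mho;\C^n)$, we write
\begin{equation}\label{vw}
v_A=G_A^+f,\qquad w_A=G_A^-h,\qquad v_B=G_B^+f,\qquad w_B=G_B^-h .
\end{equation}
These four functions are bounded on $Q$.

\begin{lemma}\label{lem_identity}
We have $A=B$ in $\mho$, and for all $f,h\in C_0^\infty(\mho;\C^n)$,
\begin{equation}\label{identity}
\int_Q|v_A|^2\,w_A^*v_A=\int_Q|v_B|^2\,w_B^*v_B .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ solve \eqref{nonlin} with the source $\epsilon f$, where $\epsilon>0$
is small. Then $\phi\in L^6(Q)$ and
\begin{equation}\label{duhamel}
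\phi=\epsilon v_A-\kappa\,G_A^+(|\phi|^2\phi)\quad\text{in }Q .
\end{equation}
Let $m(\tau)$ be the $L^6$ norm of $\phi$ on $Q\cap\{t<\tau\}$. By (a) and
causality, $m(\tau)\le C\epsilon+Cm(\tau)^3$ with $C$ independent of $\epsilon$
and $\tau$. For small $\epsilon$ this excludes the value $m(\tau)=2C\epsilon$.
Since $m$ is continuous and $m(0)=0$, we get $m(1)<2C\epsilon$. Now
\eqref{duhamel} gives first $\phi=\epsilon v_A+O(\epsilon^3)$ and then
\[
\phi=\epsilon v_A-\kappa\epsilon^3\,G_A^+(|v_A|^2v_A)+O(\epsilon^5)
\quad\text{in }L^6(Q).
\]
The same holds for $B$, and the two expansions agree in $\mho$.

The terms of order $\epsilon$ give $G_A^+f=G_B^+f$ in $\mho$. Take
$f=\Box_A\psi$ with $\psi\in C_0^\infty(\mho;\C^n)$. Then $\psi=G_B^+f$ in
$\mho$, and so $\Box_B\psi=\Box_A\psi$. Thus $\Box_A$ and $\Box_B$ have the same
coefficients in $\mho$, and the first order ones give $A=B$ there. To obtain
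\eqref{identity}, pair the terms of order $\epsilon^3$ with $h$, and use (c) and
$\kappa\ne0$.
\end{proof}

\subsection{Plane waves}

Let $\PT^A_{y\gets x}$ be the parallel transport along the line segment from $x$
to $y$. It is characterized by
\begin{equation}\label{transport}
\frac{d}{ds}\PT^A_{x+s\xi\gets x}=-A(\xi)|_{x+s\xi}\,\PT^A_{x+s\xi\gets x},
\qquad \PT^A_{x\gets x}=\id .
\end{equation}
This matrix is unitary, depends smoothly on $(x,y)$, and has the inverse
$\PT^A_{x\gets y}$. As $\mho$ is convex, Lemma \ref{lem_identity} gives
\begin{equation}\label{local}
\PT^A_{y\gets x}=\PT^B_{y\gets x},\qquad x,y\in\mho .
\end{equation}

Let $x\in\mho$, let $\xi$ be lightlike, and let $N\subset\mho$ be an open
Euclidean ball centred at $x$. Denote by $\pi$ the projection along $\xi$ onto
the hyperplane through $x$ that is perpendicular to $\xi$ in the Euclidean sense.
For a scalar function $g\in C_0^\infty(N)$ we define
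\[
E_A(y)=\PT^A_{y\gets\pi(y)},\qquad \rho(y)=\int_0^\infty g(y-s\xi)\,ds .
\]
We call $E_A$ the \emph{frame} of $(x,\xi)$, and $\rho$ the \emph{profile} of
$(x,\xi)$ generated by $g$. They satisfy $(\p_\xi+A(\xi))E_A=0$ and
$\p_\xi\rho=g$. On the line $x+\R\xi$ we have $E_A(y)=\PT^A_{y\gets x}$. Since
$\pi(N)\subset N$, it follows from \eqref{local} that $E_A=E_B$ in $N$. Hence the
matrix valued source
\[
F_\lambda=2i\lambda\,\ee_{\lambda\xi}\,gE_A=2i\lambda\,\ee_{\lambda\xi}\,gE_B,
\qquad\lambda\in\R,
\]
is the same for both connections. Its entries are in $C_0^\infty(\mho)$.

\begin{lemma}\label{lem_waves}
Let $\pm$ be the sign of $\xi^0$. Then, as $|\lambda|\to\infty$,
\[
G_A^\pm F_\lambda=\ee_{\lambda\xi}\,\rho E_A+o(1)\quad\text{in }L^2(Q),
\]
and the same holds with $B$ in place of $A$.
\end{lemma}

\begin{proof}
Put $a=\rho E_A$. As $\xi\cdot\xi=0$,
\[
\Box_A(\ee_{\lambda\xi}a)
=\ee_{\lambda\xi}\big(2i\lambda(\p_\xi+A(\xi))a+\Box_Aa\big)
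=F_\lambda+\ee_{\lambda\xi}\Box_Aa .
\]
The function $a$ is supported in $\J^\pm(\supp g)$, so by uniqueness
\[
\ee_{\lambda\xi}a-G_A^\pm F_\lambda=G_A^\pm(\ee_{\lambda\xi}\Box_Aa)
\quad\text{in }Q .
\]
By the Riemann--Lebesgue lemma, $\ee_{\lambda\xi}\Box_Aa\to0$ weakly in $L^2(Q)$.
By (b), its image under $G_A^\pm$ tends to zero in norm.
\end{proof}

\section{Interaction of the pump and the probe}\label{sec_interaction}

\subsection{Two parallel waves as a known potential}

We first replace the unknown factors $|v_A|^2$ and $|v_B|^2$ in \eqref{identity}
by a single function of our choice.

\begin{proposition}\label{prop_pump}
Let $p\in\mho$, let $\zeta$ be lightlike and future pointing, and let $\rho$ be a
profile of $(p,\zeta)$. If $\omega\in\R^{1+3}$ satisfies $\omega\cdot\zeta=0$,
then for all $f,h\in C_0^\infty(\mho;\C^n)$, in the notation \eqref{vw},
\begin{equation}\label{pump}
\int_Q\ee_{-\omega}|\rho|^2\,(w_A^*v_A-w_B^*v_B)=0 .
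\end{equation}
\end{proposition}

\begin{proof}
Let $f_1,f_2\in C_0^\infty(\mho;\C^n)$ and put $v_j=G_A^+f_j$. Apply
\eqref{identity} to the source $f+c_1f_1+c_2f_2$, where $c_1,c_2\in\C$. Both
sides are polynomials in $c_1,\bar c_1,c_2,\bar c_2$. The coefficient of
$c_1\bar c_2$ on the left is
\[
\int_Qw_A^*\big((v_2^*v_1)\id+v_1v_2^*\big)v_A ,
\]
so this number does not change when $A$ is replaced by $B$ throughout. Now let
$F_1,F_2$ be $n\times n$ matrices with entries in $C_0^\infty(\mho)$, and put
$V_j=G_A^+F_j$. Take $f_j$ to be the $k$th column of $F_j$, and sum over $k$. We
find that
\begin{equation}\label{summed}
\int_Qw_A^*\big(\tr(V_1V_2^*)\id+V_1V_2^*\big)v_A
\end{equation}
is also the same for $A$ and $B$.

Let $g$ generate $\rho$. As $\omega\cdot\zeta=0$, the function $\ee_{-\omega}g$
generates the profile $\ee_{-\omega}\rho$. Choose $F_1$ and $F_2$ to be the
sources of Lemma \ref{lem_waves} for $(p,\zeta)$ and these two profiles, with the
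same $\lambda$. Then
\[
V_1=\ee_{\lambda\zeta}\,\ee_{-\omega}\rho E_A+o(1),\qquad
V_2=\ee_{\lambda\zeta}\,\rho E_A+o(1)\qquad\text{in }L^2(Q).
\]
Since $E_A$ is unitary, $V_1V_2^*\to\ee_{-\omega}|\rho|^2\id$ in $L^1(Q)$ as
$\lambda\to\infty$. The functions $v_A$ and $w_A$ are bounded and do not depend
on $\lambda$. Hence \eqref{summed} tends to
\[
(n+1)\int_Q\ee_{-\omega}|\rho|^2\,w_A^*v_A .
\]
The same computation applies to $B$, and \eqref{pump} follows.
\end{proof}

\subsection{From the known potential to the broken light ray transform}

For $y\in\D$ let
\[
C^\pm(y)=\{x\in\mho:\ \pm(x-y)\text{ is lightlike and future pointing}\}.
\]
These are relatively open subsets of the future and past light cones of $y$.

\begin{theorem}\label{thm_broken}
For all $y\in\D$, $x\in C^-(y)$ and $z\in C^+(y)$,
\begin{equation}\label{broken}
\PT^A_{z\gets y}\PT^A_{y\gets x}=\PT^B_{z\gets y}\PT^B_{y\gets x}.
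\end{equation}
\end{theorem}

\begin{proof}
Put $\xi=y-x$ and $\eta=y-z$. Choose $p\in C^-(y)$ so that $\zeta=y-p$ is
parallel to neither $\xi$ nor $\eta$. Two lightlike vectors are orthogonal only
if they are parallel. Therefore $\alpha=\zeta\cdot\eta$ and $\beta=\zeta\cdot\xi$
are non-zero. The vector
\[
\omega=\alpha\xi-\beta\eta
\]
satisfies $\omega\cdot\zeta=0$.

For small $\delta>0$, let $\rho_1$, $\rho_2$ and $\rho$ be profiles of $(x,\xi)$,
$(z,\eta)$ and $(p,\zeta)$. We generate them by non-negative functions that are
supported in the balls of radius $\delta$ about $x$, $z$ and $p$, and are
positive at the centres. Let $E_A$ and $\tilde E_A$ be the frames of $(x,\xi)$
and $(z,\eta)$. The vector $\xi$ points to the future and $\eta$ to the past. So
Lemma \ref{lem_waves}, with the parameters $\lambda\alpha$ and $\lambda\beta$,
gives a forward and a backward matrix valued wave
\[
V_A=\ee_{\lambda\alpha\xi}\,\rho_1E_A+o(1),\qquad
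W_A=\ee_{\lambda\beta\eta}\,\rho_2\tilde E_A+o(1)\qquad\text{in }L^2(Q).
\]
The same two sources give $V_B$ and $W_B$ with the analogous expansions. For each
fixed $\lambda$, apply Proposition \ref{prop_pump} to the columns of these
sources, with $\lambda\omega$ in place of $\omega$. This yields
\[
\int_Q\ee_{-\lambda\omega}\,\rho^2\,(W_A^*V_A-W_B^*V_B)=0 .
\]
The phases cancel by the definition of $\omega$, and letting $\lambda\to\infty$
we obtain
\begin{equation}\label{weighted}
\int_Q\rho^2\rho_1\rho_2\,\big(\tilde E_A^*E_A-\tilde E_B^*E_B\big)=0 .
\end{equation}

The weight $\rho^2\rho_1\rho_2$ is continuous, non-negative, and positive at
$y\in Q$. Its support lies within distance $\delta$ of each of the lines
$y+\R\xi$ and $y+\R\zeta$. These lines are not parallel, so the support shrinks
to $y$ as $\delta\to0$. The matrix in parentheses is continuous and does not
depend on $\delta$. Dividing \eqref{weighted} by the integral of the weight and
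letting $\delta\to0$, we see that this matrix vanishes at $y$. This is
\eqref{broken}, because $E_A(y)=\PT^A_{y\gets x}$ and
$\tilde E_A(y)^*=\PT^A_{z\gets y}$, and likewise for $B$.
\end{proof}

\section{Inversion of the broken light ray transform}\label{sec_gauge}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y=(t,y')\in\D$. We first check that the sets $C^\pm(y)$ are non-empty. This
is clear if $y\in\mho$. Otherwise $0<t<1$ and $|y'|\ge\epsilon_0$. Take
$(t_0,x')\in\mho$ in the causal past of $y$. Then $t_0\le t-|y'-x'|<t$, and so
$(t-|y'-x'|,x')\in C^-(y)$. The argument for $C^+(y)$ is the same with time
reversed.

For $x\in C^-(y)$ and $z\in C^+(y)$, equation \eqref{broken} can be written as
\[
\PT^A_{y\gets x}\PT^B_{x\gets y}=\PT^A_{y\gets z}\PT^B_{z\gets y}.
\]
The right-hand side does not involve $x$. Hence
\[
\uu(y)=\PT^A_{y\gets x}\PT^B_{x\gets y},\qquad x\in C^-(y),
\]
is a well-defined map $\D\to U(n)$. If $x$, $y$ and $z$ are translated by the
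same small vector, then $x$ and $z$ stay in $\mho$. This shows that $\D$ is open
and that $\uu$ is smooth. By \eqref{local}, $\uu=\id$ in $\mho$.

Fix $y\in\D$ and $x\in C^-(y)$, and put $\xi=y-x$. For $s$ near $1$ we have
$x\in C^-(x+s\xi)$, and therefore
\[
\uu(x+s\xi)\,\PT^B_{x+s\xi\gets x}=\PT^A_{x+s\xi\gets x}.
\]
Differentiate at $s=1$ using \eqref{transport}, and multiply by
$\PT^B_{x\gets y}$ on the right. We get
\[
\p_\xi\uu-\uu B(\xi)=-A(\xi)\uu\quad\text{at }y .
\]
This equation is linear in $\xi$. As $x$ runs through $C^-(y)$, the vector $\xi$
runs through a non-empty open subset of the light cone. Such a set spans
$\R^{1+3}$, since a hyperplane through the origin cuts the sphere of lightlike
directions in at most a circle. Thus $d\uu+A\uu=\uu B$ at every $y\in\D$, which
is the claim.
\end{proof}

\end{document}
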